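\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\kr}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

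\begin{document}
\title{Theta lifts and local Maass forms of arbitrary eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Kane, and Viazovska constructed two regularized theta lifts from weak Maass forms to local Maass forms, for spectral parameters in a right half-plane. We extend both lifts to every complex eigenvalue and every level, and we prove a converse theorem. In level one, the lifts are isomorphisms onto explicit spaces of local Maass forms outside a discrete set of eigenvalues. At the remaining eigenvalues, we express the dimensions of the kernel and the cokernel through zeros of a Dirichlet $L$-function and vanishing central $L$-values. We also prove one of their numerical observations on growth at the cusp and disprove the other.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A local Maass form transforms like a modular form and is an eigenfunction of the hyperbolic Laplacian away from a net of geodesics, along which it may jump or fail to be differentiable. Harmonic examples were found by Bringmann, Kane, and Kohnen \cite{BKK} and by H\"ovel \cite{Ho}. For even $k$, Bringmann, Kane, and Viazovska \cite{BKV} defined regularized theta lifts $\Phi$ and $\Phi^*$ on weak Maass forms of weights $k+\frac12$ and $\frac32-k$ with eigenvalue
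\[
\lambda_s:=\left(s-\tfrac k2-\tfrac14\right)\left(1-s-\tfrac k2-\tfrac14\right).
\]
Their main results \cite[Theorems 1.1 and 1.3]{BKV} state that the lifts are local Maass forms for $\SL_2(\Z)$ with eigenvalue $4\lambda_s$, provided that $\re(s)\ge\frac k2+\frac14$ for $\Phi$ and $\re(s)\geq \frac k2-\frac34$ for $\Phi^*$. The proofs evaluate the lifts on Poincar\'e series.

Crawford and Funke \cite{CF} extended the harmonic case of $\Phi^*$ to all $k\ge1$, all levels, and twists by genus characters. Local Maass forms with other special eigenvalues have been obtained with Maass operators (see for example \cite{MM,RS}), and a regularization of Niwa's lift was studied by Choie and Lim \cite{CL}. For the lifts of Maass cusp forms in higher level we refer to Strathausen \cite{St} and to Andersen, Kalia, and Kumar \cite{AKK}.

In this paper we remove the restriction on $s$ and determine the kernels and the images of the lifts. We work in the setting of \cite{CF}. Fix integers $k,N\ge1$, a fundamental discriminant $d$ (possibly $1$), and $r\in\Z$ with $r^2\equiv d\pmod{4N}$. We write $\tau=u+iv$, $z=x+iy$, $e(t):=e^{2\pi it}$, and
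\[
\kappa:=k+\tfrac12,\qquad w:=2s-\tfrac12,\qquad \delta:=|d|,\qquad M:=4N\delta .
\]
Let $\rho$ be the Weil representation of $\Mp_2(\Z)$ on $\C[\Z/2N\Z]$ attached to $q(h):=\sgn(d)h^2/4N$. The standard basis $(\ee_h)$ is orthonormal for the Hermitian product $(\cdot,\cdot)$. Forms of weights $\kappa$ and $2-\kappa$ transform with $\rho$ and $\overline\rho$, respectively. Forms of weights $2k$ and $2-2k$ are scalar-valued on $\Gamma_0(N)$.

For a real binary quadratic form $Q=[a,b,c]$, put $n(Q):=b^2-4ac$ and $Q_z:=(a|z|^2+bx+c)/y$. Let $\Lambda$ be the lattice of all $Q=M^{-1/2}[Na,b,c]$ with $a,b,c\in\Z$. For such $Q$ set
\[
\chi(Q):=\chi_d([Na,b,c])\sum_{\substack{h\bmod 2N\\ rh\equiv b\ (2N),\ \ q(h)\equiv n(Q)\ (1)}}\ee_h,
\]
where $\chi_d$ is the genus character of \cite[Section I.2]{GKZ}. The two theta functions are
\begin{align*}
\Theta(z,\tau)&:=y^{-2k}v^{\frac12}\sum_{Q\in\Lambda}\chi(Q)\,Q(z,1)^ke^{-4\pi vQ_z^2}e(n(Q)\tau),\\
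\Theta^*(z,\tau)&:=v^{k}\sum_{Q\in\Lambda}\chi(Q)\,Q_zQ(\overline z,1)^{k-1}e^{-4\pi vQ_z^2}e(-n(Q)\overline\tau).
\end{align*}
With the regularized inner product \eqref{eq:inner}, the lifts are
\[
\Phi(H)(z):=\langle H,\Theta(z,\cdot)\rangle,\qquad \Phi^*(G)(z):=\langle G,\Theta^*(z,\cdot)\rangle .
\]
If $N=1$ and $(-1)^kd>0$, then adding the components and replacing $\tau$ by $4\tau$ identifies our half-integral weight forms with Kohnen's plus space \cite[\S5]{EZ}. For $N=d=1$ one recovers the lifts of \cite{BKV} up to constant factors.

Let $\cW(s)$ be the space of smooth forms $H=\sum_nH_n(v)e(nu)$ of weight $\kappa$ and eigenvalue $\lambda_s$ which grow at most polynomially once finitely many terms with $n>0$ are removed. Define $\cW^*(s)$ in the same way in weight $2-\kappa$, removing terms with $n<0$. These spaces contain the weak Maass forms of \cite{BKV}. The \emph{principal parts} of $H\in\cW(s)$ and $G\in\cW^*(s)$ are
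\begin{equation}\label{eq:pp}
\alpha(n):=\lim_{v\to\infty}v^{\kappa}e^{-2\pi nv}H_n(v)\qquad\text{and}\qquad \alpha(n):=\lim_{v\to\infty}e^{-2\pi nv}G_{-n}(v)\qquad(n>0).
\end{equation}
In both cases $\alpha(n)$ lies in the span $V_n$ of the vectors $\ee_h+(-1)^k\sgn(d)\ee_{-h}$ with $q(h)\equiv n\pmod 1$. We call any finitely supported family $\alpha=(\alpha(n))_{n>0}$ with $\alpha(n)\in V_n$ a principal part. We put $\alpha[Q]:=(\alpha(n(Q)),\chi(Q))$ if $n(Q)>0$, and $\alpha[Q]:=0$ otherwise.

The singularities of the lifts are modeled on
\[
\omega_Q(z):=-4\pi y^{-2k}Q(\overline z,1)^k|Q_z|,\qquad \omega^*_Q(z):=\tfrac12\sgn(Q_z)Q(z,1)^{k-1},
\]
where $\sgn(0):=0$. A function $F$ of weight $2k$ has \emph{singularities of type $\alpha$} if, for every $z_0\in\HH$,
\[
F-\sum_{Q\in\Lambda,\ Q_{z_0}=0}\alpha[Q]\,\omega_Q
\]
is $C^1$ near $z_0$. In weight $2-2k$ we use $\omega_Q^*$ instead. Let $\cL(s)$ and $\cL^*(s)$ be the spaces of local Maass forms of weights $2k$ and $2-2k$ with eigenvalue $4\lambda_s$ which have singularities of some type $\alpha$.

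\begin{theorem}\label{thm:lift}
For all $k,N\geq1$ and every $s\in\C$, the regularized integrals converge at each $z\in\HH$ and define linear maps
\[
\Phi:\cW(s)\to\cL(s),\qquad \Phi^*:\cW^*(s)\to\cL^*(s).
\]
The lift of a form with principal part $\alpha$ has singularities of type $\alpha$.
\end{theorem}

We next give a converse, in the spirit of Bruinier's converse theorem for Borcherds products \cite{Br}. Let $\cA_\ell(\sigma)$ be the finite-dimensional space of smooth forms of weight $\ell$, polynomial growth, and eigenvalue $(\sigma-\frac\ell2)(1-\sigma-\frac\ell2)$, and let $\cS_\ell(\sigma)$ be its cuspidal subspace. In weights $2k$ and $2-2k$, the eigenvalue $4\lambda_s$ corresponds to $\sigma=w$. For $f\in\cA_\ell(\sigma)$ and $n>0$, define $\beta_f(n)$ by
\[
f_n(v)=\beta_f(n)\,v^{-\frac\ell2}W_{\frac\ell2,\sigma-\frac12}(4\pi nv),
\]
where $W$ is the Whittaker function. In weight $\kappa$ we abbreviate $\beta_f[m]:=(\beta_f(\delta m^2/4N),\ee_{rm})$. Finally, put
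\[
\cK(s):=\{g\in\cS_\kappa(s):\ \Phi(g)\perp\cS_{2k}(w)\}.
\]

\begin{theorem}\label{thm:converse}
Suppose that $\gcd(d,N)=1$, and let $s\in\C$.
\begin{enumerate}
\item A form $H\in\cW(s)$ satisfies $\Phi(H)=0$ if and only if $H\in\cA_\kappa(s)$ and $\beta_H[m]=0$ for all $m\ge1$.
\item A form $F\in\cL(s)$ with singularities of type $\alpha$ lies in $\Phi(\cW(s))+\cA_{2k}(w)$ if and only if
\[
\sum_{n>0}n^{1+\frac\kappa2}\,(\alpha(n),\beta_g(n))=0\qquad\text{for all }g\in\cK(s).
\]
Moreover, $\dim\coker\Phi=\dim\big(\cA_{2k}(w)/\Phi(\cA_\kappa(s))\big)+\dim\cK(s)<\infty$.
\item If $\lambda_s\neq0$, then the $\xi$-operators give antilinear bijections $\cW(s)\to\cW^*(\overline s)$ and $\cL(s)\to\cL^*(\overline s)$ with $\xi_{2k}\circ\Phi=2\Phi^*\circ\xi_\kappa$. If $\lambda_s=0$, then $\ker\Phi^*\subseteq\cA_{2-\kappa}(s)$ and $\cL^*(s)=\Phi^*(\cW^*(s))+\cA_{2-2k}(w)$.
\end{enumerate}
\end{theorem}

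In level one, these dimensions can be computed. Since $\lambda_s=\lambda_{1-s}$, we may assume that $\re(s)\ge\frac12$. Let $\cB$ be the set of normalized Hecke--Maass cusp forms for $\SL_2(\Z)$ of weight $0$ and eigenvalue $w(1-w)$. If $w\in\{1,\dots,k\}$, let $\cB$ instead be the set of normalized holomorphic cuspidal Hecke eigenforms of weight $2w$. Write $\cB=\cB^+\cup\cB^-$ according to the root number of the twist $\varphi\otimes\chi_d$, where now $\chi_d=\kr d\cdot$. For $(-1)^kd>0$, a Maass form lies in $\cB^+$ exactly when it is even, and a holomorphic form exactly when $w\equiv k\pmod2$. With the central point normalized to $\frac12$, set
\[
m^+:=\#\left\{\varphi\in\cB^+:L\left(\tfrac12,\varphi\otimes\chi_d\right)=0\right\},\qquad m^-:=\#\cB^- .
\]
Put $m^0:=1$ if $L(w,\chi_d)=0$, or if $w=1$ and $d>1$. Otherwise put $m^0:=0$.

\begin{theorem}\label{thm:levelone}
Suppose that $N=1$, $(-1)^kd>0$, and $\re(s)\geq\frac12$.
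\begin{enumerate}
\item The lift $\Phi:\cW(s)\to\cL(s)$ satisfies
\[
\dim\ker\Phi=m^0+m^+,\qquad \dim\coker\Phi=m^0+2m^++m^- .
\]
\item The same formulas hold for $\Phi^*:\cW^*(s)\to\cL^*(s)$ if $\lambda_s\ne0$. If $\lambda_s=0$, then $\Phi^*$ is bijective.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In level one, both lifts are thus isomorphisms outside a discrete set of $s$. For $\re(s)\ge\frac34$, only $w\in\{1,\dots,k\}$ can be exceptional. The Riemann hypothesis for $L(w,\chi_d)$ is equivalent to the injectivity of $\Phi$ throughout the strip $\frac12<\re(s)<\frac34$.
\item We do not decide whether $m^+$ always vanishes for $d=1$, which is a well-known nonvanishing problem. For $N>1$, we do not convert Theorem \ref{thm:converse} into a statement about $L$-values.
\item In \cite[Theorem 1.4 (2)]{BKV}, $\Phi^*$ is stated to be injective for $\re(w)\geq k-2$. The argument there detects only forms with nonzero principal part. By Theorem \ref{thm:levelone}, injectivity at $w=k-2\geq2$ amounts to the nonvanishing of all central values in weight $2k-4$. For $k=2$, it fails at the critical zeros of $\zeta(w)$.
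\end{enumerate}
\end{remarks}

We finally return to the explicit series of \cite{BKV}. Let $N=d=1$, let $k$ be even, and let $\mathcal Q_D$ be the set of integral binary quadratic forms of discriminant $D>0$. With $t_Q:=Dy^2/|Q(z,1)|^2$, the series are given for $\re(w)>1$ by
\begin{align*}
f_{k,s,D}(z)&:=\gamma_s\sum_{Q\in\mathcal Q_D}Q(z,1)^{-k}\,t_Q^{\frac{w-k}2}\,{}_2F_1\left(\tfrac{w+k}2,\tfrac{w-k}2;w+\tfrac12;t_Q\right),\\
\cF_{1-k,s,D}(z)&:=\gamma_sD^{\frac12-k}\sum_{Q\in\mathcal Q_D}\sgn(Q_z)Q(z,1)^{k-1}\,t_Q^{\frac{w+k-1}2}\,{}_2F_1\left(\tfrac{w-k+1}2,\tfrac{w+k-1}2;w+\tfrac12;t_Q\right),
\end{align*}
where $\gamma_s:=\frac16(4\pi)^{\frac14-\frac k2}D^{\frac k2+\frac14}\Gamma(\frac{w+k}2)/\Gamma(w+\frac12)$. Computations reported in \cite{BKV} suggested that, for $\re(w)\ge k$, the function $f_{k,s,D}$ decays exponentially at the cusp, and that $\cF_{1-k,s,D}$ stays bounded if $D$ is not a square. The second statement is true, but the first is not. Put
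\begin{align*}
Z_D(w)&:=\sum_{a\ge1}\#\{b\bmod 2a:\ b^2\equiv D\ (4a)\}\,a^{-w},\\
C_D(w)&:=\frac{2^{3-2w}\pi\,\gamma_s\,D^{\frac{w-k}2}\,\Gamma(2w-1)}{\Gamma(w+k)\Gamma(w-k)}\,Z_D(w).
\end{align*}
These functions are meromorphic on $\C$ by \eqref{eq:ZD}.

\begin{theorem}\label{thm:growth}
Suppose that $N=d=1$, that $k$ is even, and that $D>0$ is a discriminant.
\begin{enumerate}
\item The functions $f_{k,s,D}$ and $\cF_{1-k,s,D}$ continue meromorphically to all $s\in\C$. Away from their poles they lie in $\cL(s)$ and $\cL^*(s)$, respectively.
\item If $D$ is not a square and $s$ is not a pole, then as $y\to\infty$
\[
f_{k,s,D}(z)=C_D(w)y^{1-k-w}+O(e^{-y}),\qquad \cF_{1-k,s,D}(z)=\frac{1-k-w}{w-k}C_D(w)y^{k-w}+O(e^{-y}).
\]
For $\re(w)>1$, the function $\cF_{1-k,s,D}$ is bounded as $y\to\infty$ if and only if $\re(w)\ge k$ or $w\in\Z$.
\item For every $D$ and $\re(w)\geq k$, the function $f_{k,s,D}$ decays exponentially if and only if $w=k$.
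\end{enumerate}
\end{theorem}

Section \ref{sec:background} constructs generalized eigenfunctions with prescribed principal part. These replace the Poincar\'e series, which need not exist or span for general $s$. Section \ref{sec:theta} treats the theta functions. In Section \ref{sec:sing} we prove Theorem \ref{thm:lift} by adapting the analysis of singularities in \cite[Section 6]{Bo} and \cite{CF}. Theorems \ref{thm:converse}, \ref{thm:levelone}, and \ref{thm:growth} are proved in Sections \ref{sec:image}, \ref{sec:levelone}, and \ref{sec:growth}.

\section{Background on weak and local Maass forms}\label{sec:background}

\subsection{Fourier expansions and inner products}
In this section, a \emph{form} of weight $\ell\in\frac12\Z$ is a smooth function on $\HH$ which transforms with weight $\ell$ under a finite-dimensional unitary representation of $\Mp_2(\Z)$ with finite image. Through induced representations, this includes scalar-valued forms on $\Gamma_0(N)$. We use the operators
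\[
\xi_\ell f:=2iv^\ell\,\overline{\partial_{\overline\tau}f},\quad R_\ell:=2i\partial_\tau+\frac\ell v,\quad L_\ell:=-2iv^2\partial_{\overline\tau},\quad \Delta_\ell:=-\xi_{2-\ell}\xi_\ell=-R_{\ell-2}L_\ell .
\]
Let $\cD_T$ be the standard fundamental domain of $\SL_2(\Z)$, truncated at height $T$. Whenever the limit exists, put
\begin{equation}\label{eq:inner}
\langle f,g\rangle:=\lim_{T\to\infty}\int_{\cD_T}(f,g)\,v^{\ell-2}\,du\,dv .
\end{equation}
For $T>1$, Green's formula reads
\begin{equation}\label{eq:green}
\int_{\cD_T}\big((\Delta_\ell f,g)-(f,\Delta_\ell g)\big)v^{\ell-2}\,du\,dv=T^\ell\sum_n\big((f_n,g_n')-(f_n',g_n)\big)(T).
\end{equation}
A form has \emph{moderate growth} if it and each of its derivatives grow at most polynomially as $v\to\infty$. By interior elliptic estimates, a form $f$ of polynomial growth has moderate growth as soon as $(\Delta_\ell-\lambda)f$ does.

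Let $\sigma\in\C$ and $\lambda=(\sigma-\frac\ell2)(1-\sigma-\frac\ell2)$. The constant term of a $\lambda$-eigenfunction is a combination of $v^{\sigma-\ell/2}$ and $v^{1-\sigma-\ell/2}$, with a logarithm if $\sigma=\frac12$. For $n\neq0$, the $n$-th term is a combination of the exponentially decaying function $v^{-\ell/2}W_{\sgn(n)\ell/2,\sigma-1/2}(4\pi|n|v)$ and a second solution $h_n$ with
\begin{equation}\label{eq:hn}
h_n(v)=v^{-\ell}e^{2\pi nv}\left(1+O(v^{-1})\right)\quad(n>0),\qquad h_n(v)=e^{2\pi|n|v}\left(1+O(v^{-1})\right)\quad(n<0).
\end{equation}
Such a solution exists for every $\sigma$, and these asymptotics may be differentiated \cite[\S\S13.14, 13.19]{DLMF}. For $f\in\cA_\ell(\sigma)$, the function $f-f_0$ decays exponentially. For $n>0$ one has
\begin{equation}\label{eq:raise}
R_\ell\left(v^{-\frac\ell2}W_{\frac\ell2,\sigma-\frac12}(4\pi nv)e(nu)\right)=-v^{-\frac\ell2-1}W_{\frac\ell2+1,\sigma-\frac12}(4\pi nv)e(nu).
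\end{equation}
A cusp form $g$ satisfies $\langle\Delta_\ell g,g\rangle=\langle\xi_\ell g,\xi_\ell g\rangle$. Hence cuspidal eigenvalues are real, and cusp forms of eigenvalue $0$ are holomorphic.

\subsection{Two lemmas on cusp forms}
The first lemma holds for all $\lambda$, including those in the continuous spectrum. Its proof uses the truncation method of Lax--Phillips and Colin de Verdi\`ere \cite{CdV}; compare also \cite{Brug}.

\begin{lemma}\label{lem:solve}
Let $\phi$ be the sum of an element of $\cA_\ell(\sigma)$ and a form with compact support modulo $\SL_2(\Z)$. Then $(\Delta_\ell-\lambda)f=\phi$ has a solution of moderate growth if and only if $\phi\perp\cS_\ell(\sigma)$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:green}. For the converse, solve the ordinary differential equation $(\Delta_\ell-\lambda)p(v)=\phi_0(v)$ for large $v$. The solution is a finite sum of powers of $v$ times powers of $\log v$, and cutting it off gives a form of moderate growth. Subtracting the image of this form under $\Delta_\ell-\lambda$ preserves the orthogonality. We may therefore assume that $\phi$ decays exponentially and that $\phi_0(v)=0$ for $v\geq Y_0$, where $Y_0>1$.

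Complete the space of compactly supported forms with respect to $\|f\|_1^2:=\langle f,f\rangle+\langle\xi_\ell f,\xi_\ell f\rangle$. For $Y>Y_0$, let $\mathcal H_Y$ be the closed subspace on which $f_0(v)=0$ for $v\ge Y$. It embeds compactly into $L^2$. Indeed, Rellich's theorem applies on $\cD_T$, while the $L^2$-norm above a large height $T$ is $O(T^{-1}\|f\|_1)$, because only terms with $n\neq0$ occur there. By the Fredholm alternative, the problem
\[
\langle\xi_\ell\psi,\xi_\ell f\rangle-\lambda\langle f,\psi\rangle=\langle\phi,\psi\rangle\qquad\text{for all }\psi\in\mathcal H_Y
\]
has a solution $f\in\mathcal H_Y$ if $\lambda\notin\R$, or if $\lambda\in\R$ and $\phi$ is orthogonal to all solutions of the homogeneous problem. Such an $f$ satisfies $(\Delta_\ell-\lambda)f=\phi$ below height $Y$, and its nonconstant part satisfies the corresponding equation for all $v>1$. Above height $Y$, replace $f_0$ by the continuation of $f_0|_{(Y_0,Y)}$ as a solution of its differential equation. This gives a smooth solution. Its nonconstant part is square-integrable in the cusp, so it has moderate growth by elliptic estimates.

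It remains to choose $Y$ when $\lambda$ is real. Let $p_Y\ne0$ be a real solution of $(\Delta_\ell-\lambda)p(v)=0$ with $p_Y(Y)=0$. A solution of the homogeneous problem extends as above to an element of $\cA_\ell(\sigma)$ with constant term $p_Y(v)\mathbf x$ for some vector $\mathbf x$. Let $X_Y$ be the space of vectors which arise. For distinct $Y,Y'$ in a short interval, $p_Y$ and $p_{Y'}$ have nonzero Wronskian, so \eqref{eq:green} gives $X_Y\perp X_{Y'}$. The representation is finite-dimensional, and hence $X_Y=0$ for some $Y$. For this $Y$, all homogeneous solutions are cusp forms, and $\phi$ is orthogonal to them.
\end{proof}

\begin{lemma}\label{lem:positive}
If $\ell>0$ and $g\in\cS_\ell(\sigma)$ satisfies $\beta_g(n)=0$ for all $n>0$, then $g=0$.
\end{lemma}

\begin{proof}
The functions $v^{\ell+1}(R_\ell g,g)$ and $v^{\ell-1}(L_\ell g,g)$ lift to continuous functions on $\SL_2(\Z)\backslash\SL_2(\R)$ which vanish at infinity. They transform by nontrivial characters of $\operatorname{SO}(2)$, so they have mean zero. By the equidistribution of long closed horocycles \cite{Sa}, their integrals over $0\le u\le1$ tend to $0$ as $v\to0$. Since $vR_\ell-v^{-1}L_\ell=2iv\partial_u+\ell$, we obtain
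\[
\lim_{v\to0}\,v^\ell\sum_n(\ell-4\pi nv)|g_n(v)|^2=0 .
\]
If only $n<0$ occur, this expression is at least $\ell\int_0^1v^\ell|g|^2\,du$, which tends to $\frac{3\ell}\pi\langle g,g\rangle$. Thus $g=0$.
\end{proof}

\subsection{Prescribed principal parts}
Fix $s\in\C$. We call a form $H$ of weight $\kappa$ \emph{admissible} with principal part $\alpha$ if
\[
H-\sum_{n>0}\alpha(n)h_n(v)e(nu)
\]
has moderate growth, where $h_n$ belongs to the eigenvalue $\lambda_s$. In weight $2-\kappa$ we subtract $\sum\alpha(n)h_{-n}(v)e(-nu)$ instead. This agrees with \eqref{eq:pp}, and $\cW(s)$ and $\cW^*(s)$ consist of the admissible $\lambda_s$-eigenfunctions. The $\xi$-operators take forms which are admissible for $s$ to forms which are admissible for $\overline s$, and they do not enlarge the support of $\alpha$. The next lemma is an analogue, for arbitrary eigenvalues, of the duality in \cite[Section 3]{BF}.

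\begin{lemma}\label{lem:pp}
Let $\alpha$ be a principal part.
\begin{enumerate}
\item There is an admissible $H_\alpha$ of weight $\kappa$ with principal part $\alpha$ such that $g_\alpha:=(\Delta_\kappa-\lambda_s)H_\alpha$ lies in $\cS_\kappa(s)$. The form $g_\alpha$ is determined by
\begin{equation}\label{eq:pairing}
\langle g_\alpha,g\rangle=-\sum_{n>0}(4\pi n)^{1+\frac\kappa2}(\alpha(n),\beta_g(n))\qquad(g\in\cS_\kappa(s)).
\end{equation}
The linear map $\alpha\mapsto g_\alpha$ is onto $\cS_\kappa(s)$, and its kernel consists of the principal parts of elements of $\cW(s)$.
\item There is an admissible $G_\alpha$ of weight $2-\kappa$ with principal part $\alpha$ such that $(\Delta_{2-\kappa}-\lambda_s)G_\alpha$ lies in $\cS_{2-\kappa}(s)$. If $\lambda_s=0$, then $G_\alpha\in\cW^*(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $\sum\alpha(n)h_n(v)e(nu)$ by a smooth function of $v$ which is $0$ for $v\le2$ and $1$ for $v\geq3$. As $\alpha(n)\in V_n$, the product extends from the fundamental domain to a form $H$. Then $\phi:=(\Delta_\kappa-\lambda_s)H$ has compact support. Let $g_\alpha$ be its orthogonal projection to $\cS_\kappa(s)$. Lemma \ref{lem:solve} gives $f$ of moderate growth with $(\Delta_\kappa-\lambda_s)f=\phi-g_\alpha$, and we take $H_\alpha:=H-f$.

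For any admissible $H$ with principal part $\alpha$, equations \eqref{eq:green} and \eqref{eq:hn}, together with $g_n(v)\sim\beta_g(n)(4\pi n)^{\kappa/2}e^{-2\pi nv}$, show that $\langle(\Delta_\kappa-\lambda_s)H,g\rangle$ equals the right-hand side of \eqref{eq:pairing}. This proves \eqref{eq:pairing} and the description of the kernel. A cusp form orthogonal to all $g_\alpha$ vanishes by Lemma \ref{lem:positive}, which gives surjectivity.

The construction of $G_\alpha$ is the same. If $\lambda_s=0$, then the cusp forms are holomorphic and have no terms of negative index. By \eqref{eq:green}, the cusp form $\Delta_{2-\kappa}G_\alpha$ is then orthogonal to all of them, and so it vanishes.
\end{proof}

\subsection{Local Maass forms}
Following \cite{BKV}, a \emph{local Maass form} of weight $\ell\in2\Z$ and eigenvalue $\lambda$ is a function $F:\HH\to\C$ with the following properties. It is modular of weight $\ell$ on $\Gamma_0(N)$ and grows at most polynomially at the cusps. It is real analytic with $\Delta_\ell F=\lambda F$ outside an exceptional set, which for us is a locally finite union of geodesics. On that set, $F(z)=\frac12\lim_{\varepsilon\to0^+}(F(z+i\varepsilon)+F(z-i\varepsilon))$.

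The last condition holds for $\omega_Q$ and $\omega_Q^*$, and hence for every function with singularities of some type. We also need the following removability property. If a $C^1$ function solves $(\Delta_\ell-\lambda)F=\phi$ outside a locally finite union of geodesics, with $\phi$ smooth, then it is a smooth solution everywhere. Indeed, the boundary terms in Green's formula from the two sides of each geodesic cancel, so $F$ is a weak solution. In particular, the elements of $\cL(s)$ and $\cL^*(s)$ of type $0$ form the spaces $\cA_{2k}(w)$ and $\cA_{2-2k}(w)$.

\begin{lemma}\label{lem:type}
Suppose that $\gcd(d,N)=1$. Then at most one $h$ occurs in the definition of $\chi(Q)$. A function with singularities of type $\alpha\neq0$ does not agree almost everywhere with a $C^1$ function. In particular, the type is unique.
\end{lemma}

\begin{proof}
If $h$ and $h'$ both occur, then $h\equiv h'\pmod2$ and $r\frac{h-h'}2\equiv0\pmod N$. Since $\gcd(r,N)=1$, we get $h\equiv h'\pmod{2N}$.

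Let $n$ be maximal with $\alpha(n)\ne0$, and choose $h$ with $(\alpha(n),\ee_h)\neq0$. Then
\[
Q:=M^{-\frac12}\left[\tfrac14(r^2h^2-Mn),\,rh,\,1\right]
\]
is a primitive element of $\Lambda$ with $n(Q)=n$ and $\chi(Q)=\ee_h$. By the maximality of $n$, only $\pm Q$ contribute to the singularity at a generic point of the geodesic $Q_z=0$. We have $\alpha[-Q]=(-1)^k\alpha[Q]$, so their contribution is $2\alpha[Q]\omega_Q$, respectively $2\alpha[Q]\omega^*_Q$. The first has a jump in its normal derivative, and the second has a jump.
\end{proof}

\section{The theta functions}\label{sec:theta}

By \cite[Section 3]{CF}, the functions $\Theta$ and $\Theta^*$ are forms of weights $\kappa$ and $2-\kappa$ in $\tau$, for $\rho$ and $\overline\rho$. (Up to constants, the two kernels there are $\Theta$ and $v^{3/2-k}\overline{\Theta^*}$.) Their complex conjugates have weights $2k$ and $2-2k$ in $z$ on $\Gamma_0(N)$. We have
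\[
|Q(z,1)|^2=y^2\left(Q_z^2+n(Q)\right),\qquad y^2\partial_zQ_z=\tfrac i2Q(\overline z,1),\qquad y^2\partial_z\left(y^{-2}Q(z,1)\right)=iQ_z .
\]
As in \cite[Section 3]{BKV}, these identities give, term by term,
\begin{equation}\label{eq:xitheta}
\xi_{\kappa,\tau}\Theta=-iy^{2-2k}\partial_z\Theta^*,\qquad \xi_{2-\kappa,\tau}\Theta^*=-iy^{2k}\partial_z\Theta .
\end{equation}

In both series, the exponential factors of the term $Q=[a,b,c]$ have total modulus $e^{-2\pi v\|Q\|_z^2}$, where
\[
\|Q\|_z^2:=2Q_z^2+n(Q)=Q_z^2+y^{-2}|Q(z,1)|^2=2a^2y^2+(2ax+b)^2+2y^{-2}Q(x,1)^2 .
\]
For $z$ in the standard fundamental domain, $\|Q\|_z^2\gg y^{-2}(a^2+b^2+c^2)$. Hence there are $A,\varepsilon>0$ such that
\begin{equation}\label{eq:bound}
\sum_{0\neq Q\in M^{-1/2}\Z^3}(1+\|Q\|_z)^k\,e^{-\pi v\|Q\|_z^2}\ll y^Ae^{-\varepsilon v/y^2}\qquad\left(v\geq\tfrac12\right).
\end{equation}
The term $Q=0$ does not contribute to $\Theta$ or $\Theta^*$, since $k\ge1$. Thus both functions and all their derivatives decay exponentially in $v$, locally uniformly in $z$.

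We next write $\Theta$ as a Poincar\'e series by partial Poisson summation, as in \cite[Section 5]{Bo}. Put $n_m:=\delta m^2/4N$, and let $\Gamma_\infty$ be the stabilizer of $i\infty$ in $\Mp_2(\Z)$. The slash operator below acts in $\tau$ and includes $\rho$.

\begin{lemma}\label{lem:poisson}
If $\gcd(d,N)=1$, then $\Theta=\Theta_{0,0}+\sum_{\gamma\in\Gamma_\infty\backslash\Mp_2(\Z)}\big(\sum_{j\ne0}\Theta_{0,j}\big)\big|\gamma$, where, for a constant $C_1\neq0$,
\[
\Theta_{0,j}=C_1y^{1-k}v^{\frac12}\kr dj\sum_{m\in\Z}\ee_{\sgn(d)rm}\,e(n_m\tau+jmx)\int_\R(\eta+im)^ke^{-\pi\delta v\eta^2/N}e(-jy\eta)\,d\eta .
\]
\end{lemma}

\begin{proof}
For $Q=M^{-1/2}[Na,b,c]$, put $B:=2Nax+b$ and $t:=Na|z|^2+bx+c$. Then
\[
\sqrt M\,Q_z=t/y,\qquad \sqrt M\,Q(z,1)=t-2Nay^2+iBy,\qquad Mn(Q)=B^2-4Na(t-Nay^2).
\]
The vector $\chi(Q)$ has period $\delta$ in $c$. Put $\widehat\chi(a,b,j):=\delta^{-1}\sum_{c\bmod\delta}\chi(Q)e(jc/\delta)$. Poisson summation in $c$ gives $\Theta=\sum_{(a,j)\in\Z^2}\Theta_{a,j}$ with
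\begin{multline*}
\Theta_{a,j}:=M^{-\frac k2}y^{-2k}v^{\frac12}\sum_b\widehat\chi(a,b,j)\,e\left(\frac{B^2\tau}M+\frac{j(Nax^2+bx)}\delta\right)\\
\times\int_\R(t-2Nay^2+iBy)^k\exp\left(-\frac{\pi vt^2}{N\delta y^2}\right)e\left(-\frac{(a\tau+j)(t-Nay^2)}\delta\right)dt .
\end{multline*}
Completing the square shows that
\[
y^{2k}\Theta_{a,j}=p_{a,j}(y)\exp\left(-\frac{\pi Ny^2}{\delta}\cdot\frac{|a\tau+j|^2}v\right).
\]
For fixed $x$ and $\tau$, the function $p_{a,j}$ is a polynomial of degree at most $2k+1$, whose coefficients grow at most polynomially in $(a,j)$.

Replacing $\tau$ by $\gamma\tau$ replaces $(a,j)$ by $(a,j)\gamma$ in the exponent. For a dense set of $\tau$, the number $|a\tau+j|$ determines $\pm(a,j)$. For these $\tau$, letting $y\to\infty$ shows that the polynomial coefficients in such an expansion are unique. The identity $\Theta|\gamma=\Theta$ therefore implies
\[
(\Theta_{a,j}+\Theta_{-a,-j})|\gamma=\Theta_{(a,j)\gamma}+\Theta_{-(a,j)\gamma},
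\]
and this holds for all $\tau$ by continuity. Sorting the pairs $(a,j)$ by their greatest common divisor gives the decomposition.

If $a=0$ and $\chi(Q)\ne0$, then $b^2/d$ is an integer congruent to $0$ or $1$ modulo $4$. As $d$ is fundamental, $b=\delta m$ with $m\in\Z$. For such $b$ we have $\chi(Q)=\kr dc\ee_{\sgn(d)rm}$, by Lemma \ref{lem:type}. The Gauss sum $\sum_{c\bmod\delta}\kr dc e(jc/\delta)=\sqrt d\kr dj$ and the substitution $t=\delta y\eta$ now give the formula for $\Theta_{0,j}$.
\end{proof}

\section{Singularities of the theta lifts}\label{sec:sing}

Let $E_\alpha$ be the union of the geodesics $Q_z=0$ over all $Q\in\Lambda$ with $n(Q)$ in the support of $\alpha$. It is locally finite, since $2Q_z^2+n(Q)$ is positive definite.

\begin{proposition}\label{prop:sing}
Let $H$ and $G$ be admissible forms of weights $\kappa$ and $2-\kappa$ with principal part $\alpha$. Then $\Phi(H)$ and $\Phi^*(G)$ are defined on all of $\HH$, are modular of weights $2k$ and $2-2k$, grow at most polynomially at the cusps, and have singularities of type $\alpha$. Outside $E_\alpha$ they are smooth and satisfy
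\begin{equation}\label{eq:xilift}
\xi_{2k}\Phi(H)=2\Phi^*(\xi_\kappa H),\qquad \xi_{2-2k}\Phi^*(G)=2\Phi(\xi_{2-\kappa}G).
\end{equation}
\end{proposition}

\begin{proof}
In the region $v\geq1$, split off the growing terms of $H$ and $G$ and integrate them over $u$. This gives
\begin{equation}\label{eq:split}
\begin{split}
\Phi(H)(z)&=U(z)+\sum_{Q}\alpha[Q]\,y^{-2k}Q(\overline z,1)^kJ_{n(Q)}(Q_z),\\
\Phi^*(G)(z)&=U^*(z)+\sum_{Q}\alpha[Q]\,Q(z,1)^{k-1}J^*_{n(Q)}(Q_z).
\end{split}
\end{equation}
Here $U$ and $U^*$ are integrals of functions of polynomial growth against the theta functions, so they are smooth. By \eqref{eq:hn},
\begin{align*}
J_n(t)&:=\int_1^\infty h_n(v)e^{-2\pi nv}v^{k-1}e^{-4\pi vt^2}dv=\int_1^\infty\left(v^{-\frac32}+O\big(v^{-\frac52}\big)\right)e^{-4\pi vt^2}dv,\\
J_n^*(t)&:=\int_1^\infty h_{-n}(v)e^{-2\pi nv}v^{-\frac12}\,te^{-4\pi vt^2}dv=\int_1^\infty\left(v^{-\frac12}+O\big(v^{-\frac32}\big)\right)te^{-4\pi vt^2}dv .
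\end{align*}
Both integrals converge for all real $t$ and are $O(e^{-2\pi t^2})$. The same bound holds for each of their derivatives when $t$ stays away from $0$. Since $e^{-2\pi Q_z^2}=e^{\pi n(Q)}e^{-\pi\|Q\|_z^2}$, the sums in \eqref{eq:split} converge absolutely, and the terms with $Q_{z_0}\neq0$ add up to a function which is smooth near $z_0$.

Modularity is inherited from the theta functions. By \eqref{eq:bound}, every part of \eqref{eq:split} is bounded by a power of $y$ on the standard fundamental domain. Slashing in $z$ with an element of $\SL_2(\Z)$ only permutes $M^{-1/2}\Z^3$, so the same bound holds at every cusp.

The error terms in $J_n$ and $J_n^*$ contribute $C^1$ functions of $t$, because $\partial_te^{-4\pi vt^2}\ll v^{1/2}$ and $\partial_t(te^{-4\pi vt^2})\ll1$. For the main terms we use
\[
\int_0^\infty v^{-\frac32}\left(e^{-4\pi vt^2}-1\right)dv=-4\pi|t|,\qquad \int_0^\infty v^{-\frac12}\,te^{-4\pi vt^2}dv=\tfrac12\sgn(t).
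\]
In both integrals the range $0<v<1$ contributes an entire function. Thus $J_n(t)+4\pi|t|$ and $J_n^*(t)-\frac12\sgn(t)$ are $C^1$, and the singularities are of type $\alpha$.

Now let $z\notin E_\alpha$. Then $|Q_z|$ is bounded below for the forms $Q$ in \eqref{eq:split}, locally uniformly in $z$. After integration over $u$, all integrands and their derivatives therefore decay exponentially in $v$. So we may differentiate under the integral sign, and the boundary term at height $T$ in Stokes's theorem tends to $0$. Using \eqref{eq:xitheta}, we find as in \cite{BKV} that
\[
\Phi^*(\xi_\kappa H)=\langle\xi_\kappa H,\Theta^*\rangle=-\overline{\langle H,\xi_{2-\kappa}\Theta^*\rangle}=iy^{2k}\partial_z\overline{\langle H,\Theta\rangle}=\tfrac12\xi_{2k}\Phi(H).
\]
Exchanging the roles of $\Theta$ and $\Theta^*$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
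Applying \eqref{eq:xilift} twice shows that, for admissible $H$ and $G$ and outside $E_\alpha$,
\begin{equation}\label{eq:laplace}
\Delta_{2k}\Phi(H)=4\Phi(\Delta_\kappa H),\qquad \Delta_{2-2k}\Phi^*(G)=4\Phi^*(\Delta_{2-\kappa}G).
\end{equation}
The lift of an element of $\cW(s)$ or $\cW^*(s)$ is thus a $4\lambda_s$-eigenfunction outside $E_\alpha$, and it is real analytic there by ellipticity. The remaining properties are contained in Proposition \ref{prop:sing}.
\end{proof}

\section{Kernel and image of the theta lifts}\label{sec:image}

Throughout this section $\gcd(d,N)=1$. We first show that Shimura's formula holds on all of $\cA_\kappa(s)$. For Maass cusp forms, compare \cite{AKK,St}. Fourier expansions in $z$ are taken at $i\infty$.

\begin{proposition}\label{prop:fourier}
There is a constant $C\neq0$ such that, for $H\in\cA_\kappa(s)$ and $\mu\geq1$,
\begin{equation}\label{eq:shimura}
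\beta_{\Phi(H)}(\mu)=C\mu^{\frac12}\sum_{j\mid\mu}\kr dj j^{-\frac32}\beta_H[\mu/j].
\end{equation}
If $\beta_H[m]=0$ for all $m\geq1$, then $\Phi(H)=0$. If $H$ is cuspidal and $w\notin\{0,1\}$, then the constant term of $\Phi(H)$ vanishes.
\end{proposition}

\begin{proof}
Write $\sum_{j\neq0}\Theta_{0,j}=\sum_\mu\vartheta_\mu e(-\mu x)$, so that $\vartheta_\mu$ collects the terms with $jm=-\mu$. The function $\Theta_{0,0}$ does not depend on $x$. For fixed $y$, each $\vartheta_\mu$ is $O(e^{-\varepsilon/v})$ as $v\to0$, for some $\varepsilon>0$. As $v\to\infty$, it decays exponentially if $\mu\neq0$, and it grows at most polynomially if $\mu=0$. Also $H\ll v^A+v^{-A}$ for some $A$.

For $\mu\neq0$, we may therefore unfold by Lemma \ref{lem:poisson}, and the $\mu$-th Fourier term of $\Phi(H)$ equals $\int_0^\infty\int_0^1(H,\vartheta_\mu)v^{\kappa-2}\,du\,dv$. The pairs $\pm(j,m)$ contribute equally, since $\beta_H(n_m)\in V_{n_m}$. Substituting $\eta\mapsto m\eta$ and $v\mapsto v/(4\pi n_m)$, we obtain
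\begin{equation}\label{eq:mode}
C_2\,y^{1-k}I(2\pi\mu y)\sum_{0<m\mid\mu}\kr d{\mu/m}m^{\frac32}\beta_H[m],
\end{equation}
where $C_2\ne0$ is a constant and
\[
I(t):=\int_0^\infty v^{\frac k2-\frac54}e^{-\frac v2}W_{\frac\kappa2,s-\frac12}(v)\int_\R(1+i\eta)^ke^{-v\eta^2-it\eta}\,d\eta\,dv .
\]
The inner integral is Gaussian, so $I=\sqrt\pi(1-\partial_t)^kI_0$ with
\[
I_0(t):=\int_0^\infty v^{\frac k2-\frac74}e^{-\frac v2-\frac{t^2}{4v}}W_{\frac\kappa2,s-\frac12}(v)\,dv .
\]
For large $\re(\nu)$, one has \cite[\S13.23]{DLMF}
\[
\int_0^\infty v^{\nu-1}e^{-\frac v2}W_{\frac\kappa2,s-\frac12}(v)\,dv=\frac{\Gamma(\nu+s)\Gamma(\nu+1-s)}{\Gamma(\nu+1-\frac\kappa2)},
\]
and hence
\[
\int_0^\infty t^{\nu-1}I_0(t)\,dt=2^{\nu-1}\Gamma\left(\tfrac{\nu+k+w-1}2\right)\Gamma\left(\tfrac{\nu+k-w}2\right).
\]
By Mellin inversion, $I_0(t)=2^{3/2-k}t^{k-1/2}K_{w-1/2}(t)$ for $t>0$. This is a nonzero constant times $t^{k-1}W_{0,w-1/2}(2t)$. On functions of $t=2\pi\mu y$ multiplied by $e(\mu x)$, the operator $2i\partial_z$ acts as $-2\pi\mu(1-\partial_t)$. Moreover, $R_{2k-2}\cdots R_2R_0=y^{1-k}(2i\partial_z)^ky^{k-1}$. By \eqref{eq:raise}, for $\mu>0$ the function $y^{1-k}I(2\pi\mu y)$ is therefore a nonzero constant times $\mu^{-1}y^{-k}W_{k,w-1/2}(4\pi\mu y)$. This proves \eqref{eq:shimura}.

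If all $\beta_H[m]$ vanish, then $\Phi(H)$ depends only on $y$, by \eqref{eq:mode}. It is then invariant under all real translations and under $\Gamma_0(N)$, which together generate $\SL_2(\R)$. As the weight $2k$ is nonzero, $\Phi(H)=0$.

If $H$ is cuspidal, the unfolding is also valid for $\mu=0$. It gives $0$, since $\vartheta_0$ does not depend on $u$. The constant term of $\Phi(H)$ is thus $\langle H,\Theta_{0,0}\rangle$, which is a multiple of $y^{1-k}$. But $y^{1-k}$ has eigenvalue $4\lambda_s$ only if $w\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Theorem \ref{thm:lift} and Lemma \ref{lem:type}, the lift of a weak Maass form is smooth only if its principal part vanishes. Hence
\begin{equation}\label{eq:smooth}
\Phi^{-1}(\cA_{2k}(w))=\cA_\kappa(s),\qquad \ker\Phi^*\subseteq\cA_{2-\kappa}(s).
\end{equation}
Part (1) now follows from Proposition \ref{prop:fourier}, because the system \eqref{eq:shimura} is triangular.

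For (2), let $F\in\cL(s)$ have type $\alpha$, and put $F_1:=\Phi(H_\alpha)-F$. By Proposition \ref{prop:sing}, the function $F_1$ is $C^1$ and has polynomial growth. By \eqref{eq:laplace}, it satisfies
\begin{equation}\label{eq:F1}
(\Delta_{2k}-4\lambda_s)F_1=4\Phi(g_\alpha)
\end{equation}
outside the exceptional geodesics, and $\Phi(g_\alpha)\in\cA_{2k}(w)$. By removability, $F_1$ is a smooth solution of \eqref{eq:F1}, and it has moderate growth. Lemma \ref{lem:solve} shows that $g_\alpha\in\cK(s)$. We thus have a linear map
\[
\cL(s)\to\cK(s),\qquad F\mapsto g_\alpha .
\]
This map is surjective. Indeed, any $g\in\cK(s)$ equals $g_\alpha$ for some $\alpha$ by Lemma \ref{lem:pp}. Lemma \ref{lem:solve} then provides a solution $F_1$ of \eqref{eq:F1} of moderate growth, and $\Phi(H_\alpha)-F_1\in\cL(s)$ has type $\alpha$.

By Lemma \ref{lem:pp}, we have $g_\alpha=0$ if and only if $\alpha$ is the principal part of an element of $\cW(s)$. The kernel of our map is therefore $\Phi(\cW(s))+\cA_{2k}(w)$. Since $g_\alpha\in\cK(s)$, it vanishes if and only if it is orthogonal to $\cK(s)$, and \eqref{eq:pairing} gives the stated criterion. Together with \eqref{eq:smooth}, we obtain the exact sequence
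\[
0\to\cA_{2k}(w)/\Phi(\cA_\kappa(s))\to\cL(s)/\Phi(\cW(s))\to\cK(s)\to0,
\]
which gives the dimension formula.

For (3), keep the decomposition $F=\Phi(H_\alpha)-F_1$. Outside the geodesics,
\[
\xi_{2k}F=2\Phi^*(\xi_\kappa H_\alpha)-\xi_{2k}F_1 .
\]
The left-hand side has eigenvalue $4\lambda_{\overline s}$. By Proposition \ref{prop:sing}, the right-hand side extends it to an element of $\cL^*(\overline s)$, and this extension is unique by Lemma \ref{lem:type}. In the same way, an element of $\cL^*(\overline s)$ of type $\alpha$ differs from $\Phi^*(G_\alpha)$ by a form of moderate growth, so $\xi_{2-2k}$ maps $\cL^*(\overline s)$ to $\cL(s)$. The two compositions are multiplication by $-4\lambda_s$ and $-4\lambda_{\overline s}$. On $\cW(s)$ and $\cW^*(\overline s)$, the corresponding compositions are $-\lambda_s$ and $-\lambda_{\overline s}$. All these maps are thus bijective if $\lambda_s\ne0$, and they intertwine the lifts by \eqref{eq:xilift}.

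If $\lambda_s=0$, then $G_\alpha\in\cW^*(s)$ by Lemma \ref{lem:pp}. Hence $F-\Phi^*(G_\alpha)\in\cA_{2-2k}(w)$ for every $F\in\cL^*(s)$ of type $\alpha$.
\end{proof}

\section{The theta lifts in level one}\label{sec:levelone}

In this section $N=1$ and $(-1)^kd>0$. We compute $\Phi$ on $\cA_\kappa(s)$, first on Eisenstein series and then on cusp forms.

\subsection{Eisenstein series}
In each of our four weights $\ell$, constant terms take values in a one-dimensional space. Let
\[
\cE_\ell(\sigma):=\sum_{\gamma\in\Gamma_\infty\backslash\Mp_2(\Z)}\big(v^{\sigma-\frac\ell2}\ee_0\big)\big|\gamma,
\]
where $\ee_0$ is omitted in integral weight. We recall the standard properties of this series \cite{Brug,He}. It continues meromorphically to $\C$, with polynomial growth locally uniformly away from the poles, and it is orthogonal to cusp forms. Its constant term is $v^{\sigma-\ell/2}+c_\ell(\sigma)v^{1-\sigma-\ell/2}$, and $\cE_\ell(\sigma)=c_\ell(\sigma)\cE_\ell(1-\sigma)$. With $\zeta^*$ the completed zeta function,
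\begin{equation}\label{eq:c2k}
c_{2k}(w)=\frac{\zeta^*(2w-1)}{\zeta^*(2w)}\prod_{0\le j<k}\frac{1-w+j}{w+j}.
\end{equation}

Let $\widetilde\cE_\ell(\sigma)\in\cA_\ell(\sigma)$ be the leading Laurent coefficient at $\sigma$. It is nonzero and orthogonal to cusp forms, so its constant term is nonzero. Thus $\cE_\ell$ and its constant term have the same order at $\sigma$. For $f\in\cA_\ell(\sigma)$, formula \eqref{eq:green} with $g=\widetilde\cE_\ell(\overline\sigma)$ shows that $f_0$ is proportional to $\overline{g_0}$. Therefore
\begin{equation}\label{eq:decomp}
\cA_\ell(\sigma)=\C\,\widetilde\cE_\ell(\sigma)\oplus\cS_\ell(\sigma).
\end{equation}

\begin{lemma}\label{lem:eis}
For $\re(s)\geq\frac12$, the lift $\Phi(\widetilde\cE_\kappa(s))$ is a multiple of $\widetilde\cE_{2k}(w)$. It vanishes if and only if $m^0=1$.
\end{lemma}

\begin{proof}
For large $\re(s)$, unfolding gives
\[
\Phi(\cE_\kappa(s))=\Gamma\left(\tfrac{w+k}2\right)y^{-2k}\sum_{Q\neq0,\ n(Q)=0}(\ee_0,\chi(Q))\,Q(\overline z,1)^k\left(4\pi Q_z^2\right)^{-\frac{w+k}2}.
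\]
The forms in this sum are $Q=M^{-1/2}j(aX+bY)^2$, with $j\neq0$ and $\pm(a,b)$ a coprime pair. They satisfy $\chi(Q)=\kr dj\ee_0$ and $Q_z=M^{-1/2}j|az+b|^2/y$. Hence
\begin{equation}\label{eq:eislift}
\Phi(\cE_\kappa(s))=A(w)\cE_{2k}(w),\qquad A(w):=2^{1-k}\delta^{\frac w2}\pi^{-\frac{w+k}2}\Gamma\left(\tfrac{w+k}2\right)L(w,\chi_d).
\end{equation}
Since $\Theta$ decays exponentially, this identity continues to all $s$, and $\Phi$ commutes with taking Laurent coefficients. So $\Phi(\widetilde\cE_\kappa(s))$ is a multiple of $\widetilde\cE_{2k}(w)$. It is nonzero exactly when $\cE_\kappa$ and $A\cE_{2k}$ have the same order.

Up to a constant, $A(w)$ is the completed $L$-function of $\chi_d$ times $\prod(w+j)$, taken over $0\le j<k$ with $j\equiv k\pmod2$. Comparing the functional equations of both sides of \eqref{eq:eislift}, we find
\[
c_\kappa(s)=\frac{A(w)}{A(1-w)}c_{2k}(w)=\frac{\zeta^*(2w-1)}{\zeta^*(2w)}\prod_{\substack{0\le j<k\\ j\not\equiv k\ (2)}}\frac{1-w+j}{w+j}.
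\]
In $\re(w)\geq\frac12$, the quotient of zeta functions is holomorphic apart from a simple pole at $w=1$, and it equals $-1$ at $w=\frac12$. Both Eisenstein series therefore have order $0$ for $w\neq\frac12,1$, and both have order $1$ at $w=\frac12$. For $w\neq1$, the lift thus vanishes if and only if $L(w,\chi_d)=0$.

At $w=1$, the series $\cE_{2k}$ has order $0$. The series $\cE_\kappa$ has order $0$ if $d<0$ (that is, if $k$ is odd) and order $-1$ if $d>0$. The factor $A$ has order $-1$ if $d=1$ and order $0$ otherwise. So the orders differ exactly when $d>1$.
\end{proof}

\subsection{Cusp forms}
For $\varphi\in\cB$, let $\nu_\varphi(\mu)$ be its unitarily normalized Hecke eigenvalues, and let $\widetilde\varphi$ be the form obtained by raising $\varphi$ to weight $2k$.

\begin{lemma}\label{lem:cusp}
Let $\re(s)\geq\frac12$. The forms $\widetilde\varphi$ with $\varphi\in\cB$ are a basis of $\cS_{2k}(w)$. There is a basis $(g_\varphi)_{\varphi\in\cB^+}$ of $\cS_\kappa(s)$ such that $\Phi(g_\varphi)$ is a multiple of $\widetilde\varphi$, which is nonzero if and only if $L(\frac12,\varphi\otimes\chi_d)\neq0$.
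\end{lemma}

\begin{proof}
The compositions $R_{\ell-2}L_\ell$ on $\cS_\ell(\sigma)$ and $L_\ell R_{\ell-2}$ on $\cS_{\ell-2}(\sigma)$ are both multiplication by $-(\sigma-\frac\ell2)(1-\sigma-\frac\ell2)$. For $\ell>1$ and $\re(\sigma)\geq\frac12$, raising is thus an isomorphism $\cS_{\ell-2}(\sigma)\to\cS_\ell(\sigma)$ unless $\sigma=\frac\ell2$. In that case $\cS_\ell(\sigma)$ is the space of holomorphic cusp forms. Descending from weight $2k$ proves the first claim. By \eqref{eq:raise}, $\beta_{\widetilde\varphi}(\mu)$ is a nonzero constant times $\mu^{-1/2}\nu_\varphi(\mu)$.

Now descend from weight $\kappa$. If $w\in\{1,\dots,k\}$ and $w\equiv k\pmod2$, we arrive at the holomorphic cusp forms of weight $w+\frac12$ in the plus space. Otherwise we arrive at weight $\frac12$ for even $k$, and at weight $-\frac12$ for odd $k$. In the last case, $g\mapsto v^{-1/2}\overline g$ leads to the plus space of weight $\frac12$; it conjugates the coefficients and turns the index $\delta m^2/4$ into $dm^2/4$.

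In these lowest weights we use the Shimura correspondence. The plus space has a basis of Hecke eigenforms $g_\varphi$, one for each $\varphi\in\cB^+$, whose coefficients satisfy
\begin{equation}\label{eq:KZ}
\mu\sum_{j\mid\mu}\kr dj j^{-\frac32}\beta_{g_\varphi}[\mu/j]=\nu_\varphi(\mu)\beta_{g_\varphi}[1],\qquad \beta_{g_\varphi}[1]\ne0\iff L\left(\tfrac12,\varphi\otimes\chi_d\right)\ne0 .
\end{equation}
For holomorphic forms, this is due to Kohnen \cite{Ko} and Kohnen--Zagier \cite{KZ}. For Maass forms, the bijection is due to Baruch and Mao \cite{BM} (see also \cite[Lemma 3.2]{Bi}), and \eqref{eq:KZ} for either sign of $d$ is in \cite{BM} and \cite[Theorem 4 and Section 5]{DIT}. The numbers $\nu_\varphi(\mu)$ are real, so \eqref{eq:KZ} is preserved by conjugation. By \eqref{eq:raise}, it is also preserved when we raise $g_\varphi$ back to weight $\kappa$.

If $\cB^+$ is nonempty, then $w\notin\{0,1\}$. Proposition \ref{prop:fourier} now shows that $\Phi(g_\varphi)$ is a cusp form with
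\[
\beta_{\Phi(g_\varphi)}(\mu)=C\beta_{g_\varphi}[1]\,\mu^{-\frac12}\nu_\varphi(\mu)\qquad(\mu\ge1).
\]
By Lemma \ref{lem:positive}, it equals a nonzero constant times $\beta_{g_\varphi}[1]\,\widetilde\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levelone}]
By \eqref{eq:decomp} and Lemmas \ref{lem:eis} and \ref{lem:cusp}, the map $\Phi:\cA_\kappa(s)\to\cA_{2k}(w)$ has a kernel of dimension $m^0+m^+$ and a cokernel of dimension $m^0+m^++m^-$. Moreover, $\dim\cK(s)=m^+$. Part (1) follows from Theorem \ref{thm:converse} (1) and (2).

The numbers $m^0$ and $m^\pm$ are unchanged under $s\mapsto\overline s$, so Theorem \ref{thm:converse} (3) gives (2) for $\lambda_s\ne0$. Suppose that $\lambda_s=0$, that is, $w=k$. There are no holomorphic cusp forms of weight at most $\frac12$ in level one. By \eqref{eq:decomp}, the spaces $\cA_{2-\kappa}(s)$ and $\cA_{2-2k}(w)$ are thus one-dimensional. By Theorem \ref{thm:converse} (3), it suffices to find $G\in\cA_{2-\kappa}(s)$ with $\Phi^*(G)\neq0$.

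For $k\ge2$, take $G:=\cE_{2-\kappa}(s)$. Then $\xi_{2-\kappa}G=(\kappa-1)\cE_\kappa(s)$, and \eqref{eq:xilift} and \eqref{eq:eislift} give
\[
\xi_{2-2k}\Phi^*(G)=(2k-1)A(k)\cE_{2k}(k)\ne0 .
\]
For $k=1$, take $G:=\xi_\kappa\cE_\kappa(s)$. Then $2\Phi^*(G)=A(1)\,\xi_2\cE_2(1)$, which is nonzero because $c_2(1)\neq0$ by \eqref{eq:c2k}.
\end{proof}

\section{Growth of $f_{k,s,D}$ and $\cF_{1-k,s,D}$}\label{sec:growth}

Here $N=d=1$ and $k$ is even. Write $D=D_0f^2$ with $D_0$ fundamental. Zagier's formula \cite[Proposition 3]{Za}, written as a product, reads
\begin{equation}\label{eq:ZD}
Z_D(w)=\frac{\zeta(w)L(w,\chi_{D_0})}{\zeta(2w)}\prod_{p^j\,\|\,f}\frac{(1-\theta_pX_p)-X_p^{2j+1}(X_p-\theta_p)}{1-X_p^2},
\end{equation}
where $X_p:=p^{1/2-w}$ and $\theta_p:=\chi_{D_0}(p)p^{-1/2}$. If $|X_p|<1$, then $|X_p-\theta_p|<|1-\theta_pX_p|$. Hence $Z_D(w)\ne0$ for $\re(w)>1$.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
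Let $P_s:=\sum_{\gamma\in\Gamma_\infty\backslash\Mp_2(\Z)}\psi_s|\gamma$ be the Poincar\'e series formed from the $M$-Whittaker function
\[
\psi_s(\tau):=\Gamma(2s)^{-1}v^{-\frac\kappa2}M_{\frac\kappa2,s-\frac12}(\pi Dv)\,e(Du/4)\,\ee_D .
\]
The function $\psi_s$ is entire in $s$, and its principal part is a nonzero multiple of $\Gamma(\frac{w-k}2)^{-1}\ee_D$. The series $P_s$ continues meromorphically to $\C$, and $P_s-\psi_s$ has polynomial growth, locally uniformly away from the poles \cite{Brug,Fay,He}. For large $\re(s)$, unfolding gives
\[
\Phi(P_s)=\frac{2^{-k}y^{-2k}}{\Gamma(2s)}\sum_{Q\in\mathcal Q_D}Q(\overline z,1)^k\int_0^\infty v^{\frac k2-\frac54}M_{\frac\kappa2,s-\frac12}(\pi Dv)\,e^{-\frac{\pi Dv}2-\pi vQ_z^2}\,dv .
\]
After the substitution $v\mapsto4v$, this is the integral evaluated in \cite[Section 4]{BKV}. We also have $\xi_{2k}f_{k,\overline s,D}=(w-k)\cF_{1-k,s,D}$ by \cite[Theorem 1.5 (2)]{BKV}. With \eqref{eq:xilift}, we obtain
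\begin{equation}\label{eq:series}
f_{k,s,D}=\frac1{3\sqrt2}\,\Phi(P_s),\qquad \cF_{1-k,s,D}=\frac{\sqrt2}3\,\Phi^*\left(\frac{\xi_\kappa P_{\overline s}}{w-k}\right).
\end{equation}
The second identity also holds on the geodesics, because there each side is the mean of its limits from two opposite generic directions.

The estimates of Section \ref{sec:sing} are locally uniform in $s$, so \eqref{eq:series} provides the meromorphic continuation. Note that $\xi_\kappa\psi_{\overline s}/(w-k)$ is entire in $s$, since $\psi_s$ is holomorphic in $\tau$ when $w=k$. The constant Laurent coefficients of both inputs in \eqref{eq:series} are therefore admissible at every $s$. If $s$ is not a pole of the lift, then its value is the lift of that coefficient. Proposition \ref{prop:sing} applies to it, and the eigenvalue equation holds by continuity in $s$. This proves (1).

Now suppose that $D$ is not a square. No exceptional geodesic meets the region $y>\sqrt D/2$. There, both functions are eigenfunctions of polynomial growth, so they differ from their constant terms by $O(e^{-y})$. Let $\re(w)$ be large. Translating $x$ turns the form $[a,b,c]$ into $Q(z,1)=az^2-\frac D{4a}$. As $y\to\infty$, the corresponding term of $f_{k,s,D}$ equals
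\[
\left(1+O(y^{-2})\right)\gamma_sD^{\frac{w-k}2}|a|^{-w}y^{w-k}z^{-2k}|z|^{2k-2w},
\]
uniformly in $a\neq0$ and $x\in\R$. The constant term of $f_{k,s,D}$ is obtained by integrating over $x\in\R$ and summing over $a\ne0$ and over $b\bmod 2a$ with $b^2\equiv D\pmod{4a}$. For even $k$,
\[
\int_\R z^{-2k}|z|^{2k-2w}\,dx=\frac{2^{2-2w}\pi\,\Gamma(2w-1)}{\Gamma(w+k)\Gamma(w-k)}\,y^{1-2w}.
\]
So the constant term is $(C_D(w)+O(y^{-2}))y^{1-k-w}$. It is a combination of $y^{w-k}$ and $y^{1-k-w}$, and hence equals $C_D(w)y^{1-k-w}$. Applying $\xi_{2k}$ gives the constant term of $\cF_{1-k,s,D}$. Both formulas extend to all $s$ by analytic continuation.

For $\re(w)>1$, the zeros of $C_D(w)$ are exactly those of $\Gamma(w-k)^{-1}$. Thus $C_D(w)$ vanishes there only for $w\in\{2,\dots,k\}$, and $C_D(w)/(w-k)$ vanishes exactly for $w\in\{2,\dots,k-1\}$. This proves (2), and it proves (3) when $D$ is not a square.

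Finally, let $D$ be a square and $\re(w)\geq k$. If $w=k$, then $f_{k,s,D}$ is a holomorphic cusp form \cite[Theorem 1.1 (1)]{BKV}. If $w\ne k$, then $P_s$ has nonzero principal part. Consider the strip $|x|<D^{-1/2}$, $y>\sqrt D/2$, in which the only exceptional geodesic is the imaginary axis. By Theorem \ref{thm:lift}, there is $c\ne0$ such that $f_{k,s,D}-cy^{-1-k}|x|$ is $C^1$ on this strip. As a distribution, $(\Delta_{2k}-4\lambda_s)f_{k,s,D}$ is therefore $-2cy^{1-k}$ times Lebesgue measure on the line $x=0$. Test this against $\psi(z-iY)$, where $\psi\ge0$ is a fixed smooth function with small support and $\psi(0)>0$. We find
\[
Y^{1-k}\ll Y^2\sup_{|y-Y|\le1}|f_{k,s,D}(z)|\qquad(Y\to\infty),
\]
which rules out exponential decay.
\end{proof}

\end{document}
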